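\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Exterior powers of unit lattices]{Exterior powers of unit lattices and\\ the conjecture of Rodriguez Villegas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez Villegas conjectured that the $l^1$-norm of every nonzero element in the $j$th exterior power of the unit lattice of a number field is at least exponential in $j$. We prove this for arbitrary elements, decomposable or not, in every number field of degree $d$ and unit rank $r$, when $2 \le j \le \log d/\log\log d$ and when $j \ge (1-\delta)r$. We also prove it for $j \ge \epsilon d$ in all fields that have no large subfield of small root discriminant, and in all abelian fields.
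\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic number field of degree $d$, let $S$ be the set of its archimedean places, and put $s = |S|$. For $v$ in $S$ let $\sigma_v$ be a corresponding embedding in $\C$, and let $d_v$ be the local degree. The map
\begin{equation*}
\alpha \mapsto \ell(\alpha) = \bigl(d_v \log |\sigma_v \alpha|\bigr)_{v \in S}
\end{equation*}
sends the units of $k$ onto a lattice $\Lambda \subseteq \R^S$ of rank $r = s-1$. The standard basis of $\R^S$ determines a basis of $\ext^j \R^S$, and we write $\|\ \|_1$ and $\|\ \|_2$ for the $l^1$ and $l^2$ norms with respect to this basis. In particular $\|\ell(\alpha)\|_1 = 2d\,h(\alpha)$, where $h$ is the absolute logarithmic Weil height.

F.~Rodriguez Villegas has conjectured (see \cite[section 1]{CFS}) that there are absolute constants $c_0 > 0$ and $c_1 > 1$ such that
\begin{equation}\label{rv}
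\|\omega\|_1 \ge c_0 c_1^{\,j} \quad\text{for all nonzero}\quad \omega \in \ext^j \Lambda .
\end{equation}
The case $j = 1$ is Lehmer's problem, and the case $j = r$ is Zimmert's lower bound \cite{Zi} for the regulator. A related question was asked by Bertrand \cite{Be}.

If $\omega$ is a \emph{pure wedge} $\ell(\alpha_1)\wedge \cdots \wedge \ell(\alpha_j)$, then (\ref{rv}) is a bound for the covolume of a group of units. For $2 \le j \le r-2$, however, most elements of $\ext^j\Lambda$ are not pure wedges, and their norms are not covolumes. In this paper we consider (\ref{rv}) for arbitrary elements. Our first result holds in all number fields.

\begin{theorem}\label{thm1}
There exist absolute constants $c > 0$ and $\delta > 0$ with the following property. Suppose that $2 \le j \le r$, and that
\begin{equation*}
j^j \le d \quad\text{or}\quad j \ge (1-\delta) r .
\end{equation*}
Then every nonzero $\omega$ in $\ext^j\Lambda$ satisfies $\|\omega\|_1 \ge c\,(3/2)^j$.
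\end{theorem}

In particular this settles the exterior square case of the conjecture, and the case of each fixed $j \ge 2$. For fixed $j$ the norm in fact tends to infinity with the degree.

\begin{theorem}\label{thm2}
For each $\epsilon > 0$ there exists $c(\epsilon) > 0$ such that, if $2 \le j \le r$, every nonzero $\omega$ in $\ext^j\Lambda$ satisfies
\begin{equation}\label{low}
\|\omega\|_1 \ge c(\epsilon)\, d^{1-\epsilon} j^{-j/2}.
\end{equation}
\end{theorem}

For $j = 2$ no exponent larger than $1$ is possible. To see this, adjoin to a fixed field $m$th roots of two independent units, and let $m \to \infty$.

Nearly all earlier work on (\ref{rv}) concerns pure wedges. For these, the totally real case follows from work of Pohst (see \cite{CFS}). Groups containing the relative units of an extension of large degree were treated by Friedman and Skoruppa \cite{FS} and by Chinburg, Friedman and Sundstrom \cite{CFS}. Further cases were obtained by Amoroso and David \cite{AD1}, \cite{AD2} from lower bounds for the height. The only results known to us for general elements are those of Kim and Song \cite{KS1}, \cite{KS2}, who consider $j = 2$ in real multiquadratic fields and in real quartic Galois fields.

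The range $j \ge (1-\delta)r$ can be greatly enlarged if we exclude a special class of fields. We write $\rd(F)$ for the root discriminant of a number field $F$.

\begin{theorem}\label{thm3}
For each $\epsilon > 0$ there exists $C(\epsilon)$ with the following property. Suppose that $k$ has no subfield $F$ such that $[k:F] \le C(\epsilon)$ and $\rd(F) \le C(\epsilon)$. If $j \ge \epsilon d$, then every nonzero $\omega$ in $\ext^j\Lambda$ satisfies $\|\omega\|_1 \ge e^d$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\epsilon > 0$ and $M \ge 1$, and let $k/\Q$ be abelian. Let $\omega$ in $\ext^j\Lambda$ be nonzero, where $j \ge 1$. If $j \ge \epsilon d$, or if $\omega$ is a sum of at most $M$ pure wedges, then $\|\omega\|_1 \ge c(\epsilon, M)\, 2^j$, where $c(\epsilon, M) > 0$.
\end{corollary}

These results fall short of the full conjecture. They say nothing about Lehmer's problem, and for a general field and a general element they leave open the values of $j$ between the two ranges of Theorem \ref{thm1}.

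For large $j$ we pass from pure wedges to arbitrary elements by means of an inequality for Euclidean lattices. Write $H_2(\Gamma)$ for the covolume of a lattice $\Gamma$ in its real span, with $H_2(\{0\}) = 1$, and put
\begin{equation*}
\Phi(r, j) = \bigl(r \min\{j, r-j\}\bigr)^{1/2}.
\end{equation*}

\begin{theorem}\label{thm4}
Let $E$ be a Euclidean lattice of rank $r$. Let $p$ be a convex function on $[0, r]$ such that $\log H_2(\Gamma) \ge p(\rank \Gamma)$ for all subgroups $\Gamma \subseteq E$. Then every nonzero $\omega$ in $\ext^j E$ satisfies
\begin{equation*}
\log \|\omega\|_2 \ge p(j) - C_0\, \Phi(r, j),
\end{equation*}
where $C_0$ is an absolute constant.
\end{theorem}

Inequalities of this kind can be obtained by embedding $\ext^j E$ in $E^{\otimes j}$, and then applying the estimates of Gaudron and R\'emond \cite{GR}, or the recent proof by Chen and Yuan \cite{CY} of Bost's conjecture on tensor products. The embedding loses a factor $\sqrt{j!}$, which is too large for (\ref{rv}) when $j$ and $r - j$ are both comparable to $r$.

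In section 2 we estimate covolumes of groups of units, and in section 3 we prove Theorem \ref{thm2}. Sections 4 and 5 contain no arithmetic. They lead to a nonvanishing result for products in an exterior algebra, stated as Theorem \ref{thm5}. From this we deduce Theorems \ref{thm4} and \ref{thm1} in section 6. Theorem \ref{thm3} and Corollary \ref{cor1} are proved in section 7.

\section{Covolumes of groups of units}

Let $\Gamma \subseteq \Lambda$ be a subgroup with basis $\lambda_1, \dots, \lambda_q$, and put
\begin{equation*}
H_1(\Gamma) = \|\lambda_1 \wedge \cdots \wedge \lambda_q\|_1 .
\end{equation*}
Apart from normalization, this is the height of $\Gamma$ introduced by Vaaler \cite{Va2}, and we use three facts from \cite[sections 2 and 5]{Va2}. Consider the polar convex bodies
\begin{equation*}
B_\Gamma = \Big\{\xi \in \R^q : \Big\|\sum_i \xi_i\lambda_i\Big\|_1 \le 1\Big\},\qquad
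Z_\Gamma = \big\{(\phi\cdot\lambda_i)_{i} : \phi \in [-1,1]^S\big\}.
\end{equation*}
McMullen's formula \cite{Mc} for the volume of a zonotope gives
\begin{equation}\label{zon}
\Vol(Z_\Gamma) = 2^q H_1(\Gamma).
\end{equation}
Reisner's inequality \cite{Re} asserts that $\Vol(B_\Gamma)\Vol(Z_\Gamma) \ge 4^q/q!$, and so
\begin{equation}\label{ball}
\Vol(B_\Gamma) \ge \frac{2^q}{q!\,H_1(\Gamma)} .
\end{equation}
Then by Minkowski's second theorem, $\Gamma$ contains linearly independent points $\ell(\beta_1), \dots, \ell(\beta_q)$ such that
\begin{equation}\label{minima}
(2d)^q h(\beta_1)\cdots h(\beta_q) \le q!\,H_1(\Gamma).
\end{equation}

The next lemma is proved by the method of Loher and Masser \cite{LM}.

\begin{lemma}\label{lem1}
Let $y$ belong to the real span of $\Lambda$, and let $t > 0$. At most $96 d^2 e^t$ points $\lambda$ in $\Lambda$ satisfy $\|\lambda - y\|_1 \le t$.
\end{lemma}

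\begin{proof}
For each such point select a unit $\alpha$ with $\ell(\alpha) = \lambda$, and put $z_v(\alpha) = e^{-y_v/d_v}\sigma_v\alpha$. The coordinates of $\lambda - y$ have sum zero, and therefore
\begin{equation*}
\sum_{v} d_v \log^+|z_v(\alpha)| \le t/2 .
\end{equation*}
Fix $w$ in $S$, and define $\eta$ by $\eta^{-d_w} = 3e^t$. The closed unit ball of the completion $k_w$ can be divided into at most $16\eta^{-d_w}$ cells of diameter at most $\eta$. We classify $\alpha$ according to whether $|z_w(\alpha)| \le 1$ or not, and according to the cell containing $z_w(\alpha)$ or $z_w(\alpha)^{-1}$, respectively. There are at most $96e^t$ classes.

Suppose that one class contains $m = d^2+1$ units $\alpha_1, \dots, \alpha_m$. Let $\Delta_v$ be the Vandermonde determinant of the numbers $z_v(\alpha_i)$. Then
\begin{equation*}
|\Delta_v| \le b_v \prod_{i=1}^m \max\{1, |z_v(\alpha_i)|\}^{m-1},
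\end{equation*}
where $b_w = \eta^{m(m-1)/2}$, and $b_v = m^{m/2}$ for $v \ne w$ by Hadamard's inequality. Since $\sum_v y_v = 0$, the product $\prod_v |\Delta_v|^{d_v}$ is the absolute norm of a nonzero algebraic integer. It follows that
\begin{equation*}
3e^t = \eta^{-d_w} \le m^{d/(m-1)} e^t = (d^2+1)^{1/d} e^t,
\end{equation*}
which is false.
\end{proof}

\begin{lemma}\label{lem2}
Every subgroup $\Gamma \subseteq \Lambda$ of rank $q$ satisfies
\begin{equation}\label{cov}
\binom{s}{q}^{1/2} H_2(\Gamma) \ge H_1(\Gamma) \ge \frac{2^q}{300 d^3}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is Cauchy's. For the second we may assume that $q \ge 1$. The mean number of points of $\Z^q$ in a translate of $tB_\Gamma$ is $t^q\Vol(B_\Gamma)$, and by Lemma \ref{lem1} this is at most $96d^2e^t$. Take $t = q$, and use (\ref{ball}) together with $q! \le e\,q^{q+1/2}e^{-q}$.
\end{proof}

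\begin{lemma}\label{lem3}
Let $n \ge 2$ and $\eta > 0$, and let $d$ be sufficiently large in terms of $n$ and $\eta$. Then every subgroup $\Gamma \subseteq \Lambda$ of rank $q \ge n$ satisfies
\begin{equation*}
H_1(\Gamma)^{1/q} \ge 2 q^{-1} d^{1 - (1+\eta)/n}.
\end{equation*}
\end{lemma}

\begin{proof}
Amoroso and David \cite{AD1} have shown that the product of the heights of $n$ multiplicatively independent elements of $k^\times$ is at least $c(n) d^{-1}(\log 3d)^{-C(n)}$, with positive constants depending only on $n$. For large $d$ this exceeds $d^{-1-\eta}$. Apply this to the $n$ smallest heights in (\ref{minima}). The geometric mean of all $q$ heights is then at least $d^{-(1+\eta)/n}$, and $q! \le q^q$.
\end{proof}

Let $A(k)$ denote the infimum of $H_1(\Gamma)^{1/q}$ over all subgroups of rank $q \ge 2$. For $q \le d^{1/4}$ we use Lemma \ref{lem3} with $n = 2$ and $\eta = 1/2$, and for $q > d^{1/4}$ we use Lemma \ref{lem2}. This shows that there is an absolute constant $d_0$ such that
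\begin{equation}\label{A}
A(k) \ge 3/2 \quad\text{if}\quad d \ge d_0 .
\end{equation}
For fields of bounded degree, $A(k)$ is bounded away from zero by (\ref{minima}) and the theorems of Northcott and Kronecker.

\section{Application of Minkowski's first theorem}

Let $\omega$ be a nonzero element of $\ext^j\Lambda$. There is a smallest subspace $W \subseteq \Lambda\otimes\Q$ such that $\omega$ belongs to $\ext^j W$. We call $\Gamma = W \cap \Lambda$ the \emph{support} of $\omega$. It is a direct summand of $\Lambda$, its rank is at least $j$, and $\omega$ belongs to $\ext^j\Gamma$. If a linear form $\phi$ does not vanish on $\Gamma$, then by the minimality of $W$ the contraction $\iota_\phi\omega$ is not zero.

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\epsilon \le 1$. Suppose first that $j = 2$. The support $\Gamma$ has even rank $q = 2u$, and $\omega^u/u!$ is a generator of $\ext^q\Gamma$ multiplied by a nonzero integer, namely a Pfaffian. The $l^1$-norm is submultiplicative for the exterior product, and so
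\begin{equation}\label{pf}
\|\omega\|_1 \ge \bigl(u!\,H_1(\Gamma)\bigr)^{1/u} \ge e^{-1} u\, H_1(\Gamma)^{2/q}.
\end{equation}
This suffices if $d$ is bounded in terms of $\epsilon$, so let $d$ be large. Put $n = \lceil 2/\epsilon\rceil$. If $q < n$, then Lemma \ref{lem3}, with $2$ in place of $n$ and with $\eta = \epsilon$, gives $\|\omega\|_1 \ge d^{1-\epsilon}/(en)$. If $q \ge n$, then (\ref{A}) and Lemma \ref{lem3} with $\eta = 1$ give the two inequalities
\begin{equation*}
\|\omega\|_1 \ge e^{-1}u \quad\text{and}\quad \|\omega\|_1 \ge e^{-1}u^{-1} d^{2-2\epsilon}.
\end{equation*}
On multiplying them we obtain $\|\omega\|_1 \ge e^{-1}d^{1-\epsilon}$.

Now suppose that $j \ge 3$, and let $\Gamma$ be the support of $\omega$, of rank $q$. By (\ref{zon}) the body $A(k)^{-1}Z_\Gamma$ has volume at least $2^q$, so it contains a nonzero integer point. Thus there is a vector $\phi$ in $\R^S$, with coordinates at most $A(k)^{-1}$ in absolute value, which defines a nonzero, integer valued linear form on $\Gamma$. Then $\iota_\phi\omega$ is a nonzero element of $\ext^{j-1}\Lambda$. After $j-2$ such steps we arrive at a nonzero element
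\begin{equation*}
\omega' = \iota_{\phi_{j-2}}\cdots\iota_{\phi_1}\omega \in \ext^2\Lambda .
\end{equation*}
This composite contraction sends a standard basis vector to a vector with at most $\binom{j}{2}$ nonzero coordinates. Each of these is, up to sign, a minor of order $j-2$ of the matrix with rows $\phi_1, \dots, \phi_{j-2}$. By Hadamard's inequality,
\begin{equation*}
\|\omega'\|_1 \le \binom{j}{2} A(k)^{2-j}\, j^{j/2}\, \|\omega\|_1 .
\end{equation*}
The factor $\binom{j}{2}A(k)^{2-j}$ is bounded by an absolute constant, because either (\ref{A}) applies or $j < d < d_0$. Hence (\ref{low}) follows from the case $j = 2$.
\end{proof}

\section{Clifford systems}

Let $V = \C^N$, and give $\ext V$ the inner product in which the monomials $e_I$, for $I \subseteq \{1, \dots, N\}$, are orthonormal. Let $a_i^*$ be left multiplication by $e_i$, so that its adjoint $a_i$ is a contraction. Throughout this section and the next, $M$ is a finite dimensional Hilbert space and $\omega$ is a unit vector in $(\ext^J V)\otimes M$ such that
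\begin{equation}\label{iso}
\la a_i\omega, a_l\omega\ra = \theta\,\delta_{il}\quad\text{for all $i$ and $l$, where}\quad 0 < \theta \le \tfrac12 .
\end{equation}

Here we prove a quantitative form of Hudson's central limit theorem for anticommuting observables \cite{Hu}. The passage from a Poincar\'e inequality to a Stein kernel, and from there to a rate of convergence, is modelled on the work of Courtade, Fathi and Pananjady \cite{CFP} on ordinary random vectors. In that setting the Poincar\'e inequality is a hypothesis. In ours it is needed only for odd operators, and Lemma \ref{lem4} shows that it always holds.

We write $[Y, Z] = YZ - ZY$ and $\{Y, Z\} = YZ + ZY$. A \emph{Clifford system} is a family $x = (x_1, \dots, x_{2N})$ of self-adjoint operators with $\{x_\mu, x_\nu\} = 2\delta_{\mu\nu}$. The operators
\begin{equation*}
\gamma_{2i-1} = a_i + a_i^*, \qquad \gamma_{2i} = \ii(a_i^* - a_i)
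\end{equation*}
form such a system, and the products of distinct $\gamma_\mu$, taken in increasing order, are a basis of $\mathrm{End}(\ext V)$. For $F$ in this algebra let $F(x)$ be the result of substituting $x$ for $\gamma$. The map $F \mapsto F(x)$ preserves products, adjoints and the operator norm. We say that $F$ is even or odd according to the parity of its monomials, and we put
\begin{equation*}
\partial_\mu F = \tfrac12[\gamma_\mu, F]\ \text{ if $F$ is even},\qquad
\partial_\mu F = \tfrac12\{\gamma_\mu, F\}\ \text{ if $F$ is odd}.
\end{equation*}
Thus $\partial_\mu(\gamma_\mu G) = G$ and $\partial_\mu G = 0$ if $G$ is a monomial not containing $\gamma_\mu$. If $x(\tau)$ is a smooth family of Clifford systems, and each derivative $\dot x_\mu$ anticommutes with each $x_\nu$, it follows that
\begin{equation}\label{chain}
\frac{d}{d\tau}F(x) = \sum_\mu \dot x_\mu\,(\partial_\mu F)(x).
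\end{equation}

Fix $n \ge 1$. The $3n+1$ summands of $V^{3n+1}$ provide mutually anticommuting Clifford systems on $\ext(V^{3n+1}) = (\ext V)^{\otimes(3n+1)}$. We denote them by $y^t, z^t, w^t$, for $1 \le t \le n$, and $g$. To each tensor factor we attach a positive semidefinite operator of trace $1$, as follows.
\begin{itemize}
\item[(i)] For $y^t$ we take the partial trace over $M$ of the projection onto $\C\omega$.
\item[(ii)] For $z^t$ and $w^t$ we take the projection onto $\ext^0V$.
\item[(iii)] For $g$ we take the operator that multiplies $e_I$ by $\vartheta^{|I|}(1-\vartheta)^{N-|I|}$, where $\vartheta = \theta/2$.
\end{itemize}
Let $\varrho$ be the tensor product of these operators, and put
\begin{equation*}
\la Y\ra = \tr(\varrho Y), \qquad \|Y\|_\varrho = \la Y^*Y\ra^{1/2}.
\end{equation*}
This seminorm satisfies Cauchy's inequality, and is at most the operator norm. Each factor of $\varrho$ preserves degrees. Hence odd operators have mean zero, and $\la YZ\ra = \la Y\ra\la Z\ra$ if $Y$ and $Z$ involve disjoint sets of summands.

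Let $f$ be one of the $3n+1$ systems, and let $G_\mu$ be even operators involving only the others. The matrix $(\la f_\mu f_\nu\ra)$ is positive semidefinite, and its sum with its transpose is twice the identity. Therefore
\begin{equation}\label{bessel}
\Big\|\sum_\mu f_\mu G_\mu\Big\|_\varrho^2 = \sum_{\mu,\nu}\la f_\mu f_\nu\ra\la G_\mu^*G_\nu\ra \le 2\sum_\mu\|G_\mu\|_\varrho^2 .
\end{equation}
Finally, we define the Clifford systems
\begin{equation*}
x^t = \frac{y^t + z^t}{\sqrt2}, \qquad \bar x = \frac{x^1 + \cdots + x^n}{\sqrt n}.
\end{equation*}
The mean $\la F(x^t)\ra$ does not depend on $t$, and we omit the superscript when only one value of $t$ is involved.

\begin{lemma}\label{lem4}
If $F$ is odd and self-adjoint, then
\begin{equation*}
\|F(x)\|_\varrho^2 \le \pi^2\sum_\mu\|(\partial_\mu F)(x)\|_\varrho^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $x(\tau) = (y + z\cos\tau + w\sin\tau)/\sqrt2$. The systems $x(0) = x$ and $x(\pi)$ anticommute. As $F$ is odd, the self-adjoint operators $F(x)$ and $F(x(\pi))$ also anticommute. The square of their difference is then the sum of their squares, and so
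\begin{equation*}
\|F(x)\|_\varrho \le \|F(x) - F(x(\pi))\|_\varrho \le \int_0^\pi\Big\|\frac{d}{d\tau}F(x(\tau))\Big\|_\varrho\,d\tau .
\end{equation*}
A rotation of the two summands belonging to $z$ and $w$ preserves $\varrho$, and therefore the integrand is constant. By (\ref{chain}) its value at $\tau = 0$ is
\begin{equation*}
2^{-1/2}\Big\|\sum_\mu w_\mu(\partial_\mu F)(x)\Big\|_\varrho .
\end{equation*}
Now apply (\ref{bessel}).
\end{proof}

\begin{lemma}\label{lem5}
There exist even, self-adjoint elements $T_{\nu\mu}$ of $\mathrm{End}(\ext V)$ such that $\sum_\mu\|T_{\nu\mu}(x)\|_\varrho^2 \le \pi^2$ for each $\nu$, and such that
\begin{equation}\label{stein}
\big\la[x^t_\nu, Y]\big\ra = \frac{\ii}{2}\sum_\mu\big\la\{T_{\nu\mu}(x^t), \{x^t_\mu, Y\}\}\big\ra
\end{equation}
for every odd $Y$ in the algebra generated by $x^1, \dots, x^n$ and $g$.
\end{lemma}

\begin{proof}
On the real vector space of $2N$-tuples of even, self-adjoint elements, consider the positive semidefinite bilinear form
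\begin{equation*}
(G, G') \mapsto \tfrac12\sum_\mu\big\la\{G_\mu(x), G'_\mu(x)\}\big\ra .
\end{equation*}
If $F$ is odd and self-adjoint, then $(2\ii)^{-1}\la[x_\nu, F(x)]\ra$ is real, and its absolute value is at most $\|F(x)\|_\varrho$. By Lemma \ref{lem4} it is a linear function of the tuple $(\partial_\mu F)_\mu$, of norm at most $\pi$. It is therefore represented by a tuple $(T_{\nu\mu})_\mu$ of norm at most $\pi$. This gives (\ref{stein}) for $Y = F(x^t)$, first when $F$ is self-adjoint, and then by linearity for all odd $F$.

In general $Y$ is a sum of products $F(x^t)Y'$, where $Y'$ involves only the other systems. If $F$ is odd and $Y'$ is even, both sides of the identity already proved are multiplied by $\la Y'\ra$. If $F$ is even and $Y'$ is odd, both sides of (\ref{stein}) vanish.
\end{proof}

\begin{lemma}\label{lem6}
Let $X$ be even and self-adjoint, and suppose that each $\partial_\nu X$ has operator norm at most $1$. Then
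\begin{equation*}
\big|\la X(g)\ra - \la X(\bar x)\ra\big| \le \frac{14N}{\theta\sqrt n}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $K_{\nu\mu} = \la T_{\nu\mu}(x)\ra$. From (\ref{stein}) we get $\la[x_\nu, x_\mu]\ra = 2\ii K_{\nu\mu}$. By (\ref{iso}), the operator $a_i^*a_l$ has mean $\vartheta\delta_{il}$ when evaluated at either $x$ or $g$, and $a_ia_l$ has mean zero. Hence also $\la[g_\nu, g_\mu]\ra = 2\ii K_{\nu\mu}$.

The operators $c_i = a_i(g)$ satisfy $(1-\vartheta)c_i\varrho = \vartheta\varrho c_i$. Thus for every operator $Y$,
\begin{equation*}
\la\{c_i, Y\}\ra = (1-\vartheta)^{-1}\la c_iY\ra, \qquad \la\{c_i^*, Y\}\ra = \vartheta^{-1}\la c_i^*Y\ra .
\end{equation*}
The change of basis from the $g_\mu$ to the $\sqrt2c_i$ and $\sqrt2c_i^*$ is unitary. So there is an invertible matrix $B$ of norm $\vartheta^{-1}$, independent of $Y$, such that
\begin{equation}\label{kms}
\la\{g_\mu, Y\}\ra = \sum_\lambda B_{\mu\lambda}\la g_\lambda Y\ra .
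\end{equation}
In particular $\la[g_\nu, Y]\ra$ is a fixed linear combination of the numbers $\la\{g_\mu, Y\}\ra$. We find the coefficients by taking $Y = g_\mu$, and obtain
\begin{equation}\label{wick}
\la[g_\nu, Y]\ra = \ii\sum_\mu K_{\nu\mu}\la\{g_\mu, Y\}\ra .
\end{equation}

Now let $b = \bar x\cos\tau + g\sin\tau$, and put
\begin{equation*}
F_\nu = \partial_\nu X, \qquad G_{\nu\mu} = \frac1n\sum_{t=1}^n\bigl(T_{\nu\mu}(x^t) - K_{\nu\mu}\bigr).
\end{equation*}
The $n$ terms in this sum have mean zero and involve disjoint sets of summands. Therefore
\begin{equation}\label{var}
\sum_\mu\|G_{\nu\mu}\|_\varrho^2 \le \pi^2/n .
\end{equation}
For odd $F$ we have
\begin{equation}\label{anti}
\{x^t_\mu, F(b)\} = \frac{2\cos\tau}{\sqrt n}(\partial_\mu F)(b), \qquad \{g_\mu, F(b)\} = 2\sin\tau\,(\partial_\mu F)(b).
\end{equation}
The system $\dot b = g\cos\tau - \bar x\sin\tau$ anticommutes with $b$. Combining (\ref{chain}), (\ref{stein}), (\ref{wick}) and (\ref{anti}), we find that
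\begin{align}\label{der}
\begin{split}
\frac{d}{d\tau}\la X(b)\ra &= \frac12\sum_\nu\big\la[\dot b_\nu, F_\nu(b)]\big\ra\\
&= -\frac{\ii}{2}\sin\tau\cos\tau\sum_{\nu,\mu}\big\la\{G_{\nu\mu}, (\partial_\mu F_\nu)(b)\}\big\ra .
\end{split}
\end{align}
As $G_{\nu\mu}$ commutes with $g$, it follows from (\ref{anti}) and (\ref{kms}) that
\begin{equation}\label{err}
\sin\tau\sum_\mu\big\la G_{\nu\mu}(\partial_\mu F_\nu)(b)\big\ra
= \frac12\Big\la\Big(\sum_\lambda g_\lambda\sum_\mu B_{\mu\lambda}G_{\nu\mu}\Big)F_\nu(b)\Big\ra .
\end{equation}
By Cauchy's inequality, (\ref{bessel}) and (\ref{var}), the absolute value of (\ref{err}) is at most $\pi/(\vartheta\sqrt{2n})$. Since $G_{\nu\mu}$ is self-adjoint and $\partial_\mu F_\nu$ is skew-adjoint, the same bound holds with the two factors on the left interchanged. Hence (\ref{der}) is at most $2N\pi/(\vartheta\sqrt{2n})$ in absolute value. We integrate from $0$ to $\pi/2$, and note that $\sqrt2\,\pi^2 < 14$.
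\end{proof}

\section{Products in an exterior algebra}

Let $D$ be the smallest subspace of $\ext V$ that is invariant under all the contractions $a_i$ and satisfies $\omega \in D\otimes M$. It is graded and contains $1$. Write $D^n$ for the span of all exterior products of $n$ elements of $D$. This space is also graded and invariant under the $a_i$. The essential feature of the next result is that the number of factors does not depend on $N$.

\begin{theorem}\label{thm5}
Suppose that $\omega$ satisfies {\rm (\ref{iso})}. Then for some positive integer $n \le 2\cdot10^7\,\theta^{-5}$, the space $D^n$ contains a nonzero homogeneous element of degree at least $7N/8$.
\end{theorem}

\begin{proof}
Let $n_0 = \lceil1600^2\theta^{-4}\rceil$, and use the construction of section 4 with $n = n_0$. For $l \ge 0$ let $A_l$ be the span of the products of an element of $D^{n_0}$ and an element of $\ext V$ of degree at most $l$. These spaces are graded and invariant under the $a_i$, and $A_N = \ext V$. Put $A_{-1} = \{0\}$, and let $X$ act as multiplication by $l$ on the orthogonal complement of $A_{l-1}$ in $A_l$. Then $X$ is self-adjoint. It preserves degrees, and so it is even.

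The operator $\gamma_\nu$ is self-adjoint and maps $A_l$ into $A_{l+1}$. Hence $\gamma_\nu = \gamma^- + \gamma^0 + \gamma^+$, where the three terms change the eigenvalue of $X$ by $-1$, $0$ and $1$, and each has norm at most $1$. It follows that $\partial_\nu X = \frac12(\gamma^- - \gamma^+)$ has norm at most $1$.

Next we show that $\la X(\bar x)\ra = 0$. The linear map $v \mapsto (cv, v')$ from $V$ to a direct sum $V \oplus V'$, where $c$ is a scalar, sends a homogeneous element $f$ of $\ext V$ to
\begin{equation}\label{coprod}
\sum_I \pm\, c^{\deg f - |I|}(a_If)\otimes e'_I .
\end{equation}
Here $a_I$ and $e'_I$ are the products of the $a_i$ and of the $e_i'$ for $i$ in $I$. After an orthogonal change of coordinates in $V^{3n_0+1}$, the system $\bar x$ belongs to the first summand, and the summand of each $y^t$ is embedded by a map of the above form. The range of the operator in (i) is contained in $D$. So (\ref{coprod}) shows that the range of $\varrho$ lies in $D^{n_0}\otimes\ext(V^{3n_0})$, where $X(\bar x)$ vanishes. From Lemma \ref{lem6} we conclude that
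\begin{equation}\label{mean}
\la X(g)\ra \le 14N\theta/1600 .
\end{equation}

Order the subsets $I$ by the value of $\sum_{i\in I}2^i$. The \emph{leading set} of a nonzero element of $\ext V$ is the largest $I$ for which $e_I$ occurs in it. Let $l(I)$ be the least $l$ such that $I$ is the leading set of a homogeneous element of $A_l$. By applying contractions we see that $l(I') \le l(I)$ whenever $I' \subseteq I$. In each degree, the number of leading sets of $A_l$ is the dimension of $A_l$ in that degree. Consequently $\la X(g)\ra$ is the expected value of $l(I)$, when $I$ contains each index independently with probability $\vartheta$.

Let $m = \lceil6/\theta\rceil \le 7/\theta$, and let $I_1, \dots, I_m$ be independent random sets of this kind. By (\ref{mean}), the expected value of
\begin{equation}\label{union}
|I_1\cup\cdots\cup I_m| - l(I_1) - \cdots - l(I_m)
\end{equation}
is at least $N(1 - e^{-3} - 98/1600) > 7N/8$. Select sets for which (\ref{union}) exceeds $7N/8$. After replacing them by subsets with the same union, we may assume that they are disjoint. For each $i$ take a homogeneous element of $A_{l(I_i)}$ with leading set $I_i$. The product of these elements has leading set $I_1\cup\cdots\cup I_m$, and in particular it is not zero. It is a sum of products of an element of $D^{mn_0}$ and an element of degree at most $\sum_i l(I_i)$. Therefore $D^{mn_0}$ contains a nonzero homogeneous element whose degree is at least (\ref{union}). We take $n = mn_0$.
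\end{proof}

\section{Exterior powers of lattices}

We call a Euclidean lattice $E$ \emph{normalized} if $H_2(E) = 1$ and $H_2(\Gamma) \ge 1$ for all subgroups $\Gamma$. The dual of a normalized lattice is normalized. So is $E$, if a primitive sublattice $F$ and the quotient $E/F$ are both normalized. By Mahler's criterion, the normalized lattices of a given rank form a compact set.

We recall the canonical filtration of a lattice $E$ (see \cite{Gr}). Its successive quotients are dilates $e^{\mu_l}E_l$ of normalized lattices, with $\mu_1 < \mu_2 < \cdots$. The polygon $P$ that starts at the origin and has slope $\mu_l$ on an interval of length $\rank E_l$ is the lower convex hull of the points $(\rank\Gamma, \log H_2(\Gamma))$.

We will also use a simple reduction. Let $F \subseteq E$ be primitive, let $M$ be a Euclidean lattice, and let $\omega$ be a nonzero element of $(\ext^jE)\otimes M$. Decompose $\omega$ according to the span of $F$ and its orthogonal complement, and take the nonzero component of largest degree in the complement. This is an element
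\begin{equation}\label{lead}
\omega' \in \ext^{j_1}F\otimes\ext^{j_2}(E/F)\otimes M, \qquad j_1 + j_2 = j, \qquad 0 < \|\omega'\|_2 \le \|\omega\|_2 .
\end{equation}
The function $\Phi$ is concave and homogeneous of degree one, and so
\begin{equation}\label{super}
\Phi(r_1, j_1) + \Phi(r_2, j_2) \le \Phi(r_1 + r_2, j_1 + j_2).
\end{equation}

By a \emph{configuration} we mean a finite list of normalized lattices $E_l$, of ranks $r_l$, together with a nonzero element $\omega$ of $\bigotimes_l\ext^{j_l}E_l$. Its \emph{weight} is $\Phi(\omega) = \sum_l\Phi(r_l, j_l)$. In the next proof we minimize over normalized lattices and split those on the boundary, as Regev and Stephens-Davidowitz do in \cite{RS}. The condition satisfied at an interior minimum is that of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem7}
There is an absolute constant $C_0$ such that $\log\|\omega\|_2 \ge -C_0\Phi(\omega)$ for every configuration.
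\end{lemma}

\begin{proof}
The lattice $\ext^{j_l}E_l$ is isometric to $\ext^{r_l - j_l}E_l^*$. So whenever convenient we may assume that $j_l \le r_l/2$, in which case $j_l \le \Phi(r_l, j_l)$.

Fix $R$, and consider only configurations in which all $r_l \le R$. By compactness, each $E_l$ has a basis whose coordinate map has norm at most a constant $b(R) \ge 1$. Hence $\|\omega\|_2 \ge b(R)^{-\Phi(\omega)}$. There is therefore a least $\kappa = \kappa(R) \ge 0$ such that
\begin{equation}\label{kappa}
\log\|\omega\|_2 \ge -\kappa\,\Phi(\omega)
\end{equation}
for all these configurations. We must bound $\kappa$ independently of $R$, and we may assume that it is positive.

Let $0 < \eta < \kappa$, and select $\omega_0$ with $\log\|\omega_0\|_2 < -(\kappa-\eta)\Phi(\omega_0)$. Consider the configurations that have the same total rank $\sum_l r_l$ as $\omega_0$, and weight at most $\Phi(\omega_0)$. By compactness the norm attains a minimum on them. Among the minimizers let $\omega$ be one with the largest number of lattices, and arrange that $j_l \le r_l/2$. Then
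\begin{equation}\label{near}
\log\|\omega\|_2 < -(\kappa-\eta)\Phi(\omega),
\end{equation}
and $\Phi(\omega) > 0$ by (\ref{kappa}).

No $E_l$ has a proper, nonzero, primitive sublattice of covolume $1$. Otherwise (\ref{lead}) and (\ref{super}) would give a minimizer with more lattices. It follows that $e^{\tau Y}E_l$ is normalized whenever $Y$ is symmetric with trace zero and $\tau$ is small. The derivative of the norm at $\tau = 0$ must vanish. In an orthonormal basis of $E_l\otimes\R$, this says that the real symmetric matrix $(\la a_i\omega, a_{i'}\omega\ra)$ is orthogonal to every such $Y$. The matrix is therefore scalar, and its trace is $j_l\|\omega\|_2^2$.

Group the lattices according to the pair $(r_l, j_l)$, and choose the group that contributes most to the weight. Let $L$ be the orthogonal sum of the lattices in this group, let $N$ be its rank, and let $\theta$ be the common value of $j_l/r_l$. Then
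\begin{equation}\label{share}
R^{-1} \le \theta \le \tfrac12 \quad\text{and}\quad \Phi(\omega) \le R^2N .
\end{equation}
We regard $\omega$ as an element of $(\ext^{\theta N}L)\otimes M$, where $M$ is the product of the remaining factors. Contractions of $\omega$ along different summands of $L$ have different multidegrees, and so are orthogonal. Thus $\omega/\|\omega\|_2$ satisfies (\ref{iso}) with $V = L\otimes\C$. Let $n$ be given by Theorem \ref{thm5}.

Consider the homomorphism
\begin{equation*}
L^n \to L\oplus L^n, \qquad (v_1, \dots, v_n) \mapsto (v_1 + \cdots + v_n;\ v_1, \dots, v_n).
\end{equation*}
It has $N$ singular values equal to $\sqrt{n+1}$, and the others are equal to $1$. So it sends $\omega^{\otimes n}$ to an element of $\ext L\otimes\ext(L^n)\otimes M^{\otimes n}$ of norm at most $(n+1)^{N/2}\|\omega\|_2^n$. By (\ref{coprod}), the coefficients of this element in the first factor span $D^n$. Hence it has a nonzero component $\psi$ that is homogeneous in every copy of every $E_l$, and has degree at least $7N/8$ in the first factor. This is again a configuration with all ranks at most $R$, and
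\begin{equation}\label{psi}
\log\|\psi\|_2 \le n\log\|\omega\|_2 + \tfrac12N\log(n+1).
\end{equation}

We estimate its weight. By (\ref{super}), the lattices in the first factor contribute at most $N/\sqrt8 \le N/(4\sqrt\theta)$. In $L^n$ no degree has increased, and the degrees have decreased by at least $7N/8$ in total. A decrease from $j_l$ to $j'$ lowers the weight by
\begin{equation*}
\sqrt{r_lj_l} - \sqrt{r_lj'} \ge \frac{j_l - j'}{2\sqrt\theta}.
\end{equation*}
It follows that
\begin{equation}\label{drop}
\Phi(\psi) \le n\,\Phi(\omega) - \frac{3N}{16\sqrt\theta}.
\end{equation}
Now apply (\ref{kappa}) to $\psi$, and use (\ref{near}), (\ref{share}), (\ref{psi}) and (\ref{drop}). After dividing by $N$ we get
\begin{equation*}
\frac{3\kappa}{16\sqrt\theta} \le \eta\,nR^2 + \tfrac12\log(n+1).
\end{equation*}
Here $n \le 2\cdot10^7\theta^{-5} \le 2\cdot10^7R^5$. Letting $\eta \to 0$, we conclude that
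\begin{equation*}
\kappa \le \frac83\sup_{0<\theta\le1/2}\sqrt\theta\,\log\bigl(1 + 2\cdot10^7\theta^{-5}\bigr).
\end{equation*}
The right hand side is finite and does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Apply (\ref{lead}) repeatedly to the canonical filtration of $E$. We obtain a nonzero element of $\bigotimes_l\ext^{j_l}(e^{\mu_l}E_l)$, with $\sum_l j_l = j$, whose norm is at most $\|\omega\|_2$. By Lemma \ref{lem7} and (\ref{super}),
\begin{equation*}
\log\|\omega\|_2 \ge \sum_l j_l\mu_l - C_0\Phi(r, j).
\end{equation*}
As $0 \le j_l \le \rank E_l$, the sum is at least $P(j)$. And $P \ge p$, because $p$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $j^j \le d$, then Theorem \ref{thm2} with $\epsilon = 1/4$ gives $\|\omega\|_1 \ge c(1/4)\,j^{j/4}$, which is more than we need. Theorem \ref{thm2} also disposes of fields of bounded degree.

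Suppose then that $j \ge (1-\delta)r$, where $\delta < 1/4$ and $r \ge 1/\delta$. Put $\mathcal E(x) = -x\log x - (1-x)\log(1-x)$, so that $\log\binom sq \le s\,\mathcal E(q/s)$. By (\ref{cov}), Theorem \ref{thm4} applies to $\Lambda$ with the convex function
\begin{equation*}
p(q) = q\log2 - \tfrac12s\,\mathcal E(q/s) - \log(300d^3).
\end{equation*}
Since $1 - j/s \le 2\delta$ and $\|\omega\|_1 \ge \|\omega\|_2$, we find that
\begin{equation*}
\log\|\omega\|_1 \ge j\log2 - \tfrac12s\,\mathcal E(2\delta) - C_0\sqrt\delta\,r - \log(300d^3).
\end{equation*}
Recall that $d \le 2s = 2r+2$. If $\delta$ is a sufficiently small absolute constant and $d$ is large, the right hand side exceeds $j\log(3/2)$.
\end{proof}

\section{Application of Kneser's theorem}

In this section we use four known results.
\begin{itemize}
\item[(a)] Every section of the cube $[-\frac12, \frac12]^s$ by a linear subspace has volume at least $1$ (Vaaler \cite{Va1}).
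\item[(b)] A normalized lattice of rank $n$ has covering radius at most $C\sqrt n$, where $C$ is absolute. Regev and Stephens-Davidowitz \cite[section 6]{RS} deduced this from the slicing conjecture, which has been proved by Klartag and Lehec \cite{KL}.
\item[(c)] If every subgroup of $E$ and every subgroup of $E'$ has covolume at least $1$, then the same holds for $E\otimes E'$ (Chen and Yuan \cite{CY}).
\item[(d)] Let $W$ and $W'$ be nonzero $\Q$-subspaces of $k$, let $WW'$ be the span of their products, and let $F$ be the field of all $\alpha$ in $k$ with $\alpha WW' \subseteq WW'$. Then $\dim WW' \ge \dim W + \dim W' - [F:\Q]$. This linear form of Kneser's theorem is due to Hou, Leung and Xiang \cite{HLX}.
\end{itemize}

Suppose that $E$ has rank $n \le d$, and that all the slopes $\mu_l$ of its canonical filtration are nonnegative. Split $E\otimes\R$ orthogonally along the filtration, and multiply the $l$th summand by $e^{-\mu_l}$. This contraction maps $E$ onto a normalized lattice. From (b) and a comparison of volumes, it follows that
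\begin{equation}\label{count}
\#\big\{x \in E : \|x\|_2 \le \sqrt d\big\} \le C_1^d ,
\end{equation}
where $C_1 \ge 1$ is absolute.

\begin{lemma}\label{lem8}
Let $\epsilon > 0$ and $A \ge 1$. Suppose that $\Lambda$ has a subgroup $\Gamma$ of rank $q \ge \epsilon d$ with $H_2(\Gamma) \le A^d$. Then $k$ has a subfield $F$ such that $[k:F]$ and $\rd(F)$ are bounded in terms of $\epsilon$ and $A$.
\end{lemma}

\begin{proof}
Let $O$ be the ring of integers of $k$, with the Euclidean norm given by $\|\alpha\|_2^2 = \sum_\sigma|\sigma\alpha|^2$, where $\sigma$ runs over all embeddings in $\C$. Define $t$ by $t^\epsilon = 2AC_1$, and put $T = e^t$.

Intersect the cube $[-t/2, t/2]^S$ with the span of $\Gamma$. By (a) and averaging, some translate of this section contains at least $t^q/H_2(\Gamma) \ge (2C_1)^d$ points of $\Gamma$. Subtracting one of these points from the others, we obtain at least $(2C_1)^d$ units with $\|\alpha\|_2 \le T\sqrt d$.

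Let $U$ be the term in the canonical filtration of $O$ that comprises the slopes $\mu_l \le \log T$, and let $u$ be its rank. By (\ref{count}), applied to $T^{-1}(O/U)$, our units lie in at most $C_1^d$ cosets of $U$. Distinct elements of $O$ are at distance at least $\sqrt d$, so each coset contains at most $(2T+1)^u$ of them. Therefore
\begin{equation}\label{u}
u \ge \frac{d\log2}{\log(2T+1)} .
\end{equation}

Every quotient lattice of $U$ of rank $n$ has covolume at most $T^n$. Applying (c) to the dual lattice dilated by $T$, we see that the same holds for $U^{\otimes m}$, with $T^m$ in place of $T$. The multiplication map $U^{\otimes m} \to O$ does not increase norms, since in the coordinates $\sigma$ it is restriction to the diagonal. So if $W = \Q U$, we have
\begin{equation}\label{upper}
H_2(O\cap W^m) \le T^{m\dim W^m}.
\end{equation}
As $\dim W^m \le d$ for all $m$, there is an integer $m$ with $2 \le m \le 1 + 2d/u$ and $\dim W^m < \dim W^{m-1} + u/2$. By (d), the space $W^m$ is a vector space over a subfield $F$ with $[F:\Q] > u/2$. In view of (\ref{u}), both $m$ and $[k:F]$ are bounded.

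It remains to estimate the discriminant $\Delta_F$. Write
\begin{equation*}
O\cap W^m = \mathfrak a_1x_1\oplus\cdots\oplus\mathfrak a_nx_n ,
\end{equation*}
where the $\mathfrak a_i$ are fractional ideals of $F$, and let $\mathfrak a$ be their product. For each embedding $\tau$ of $F$ in $\C$, let $\nu_\tau$ be the Euclidean norm of the exterior product of the $n$ vectors $(\sigma x_i)_{\sigma|\tau}$. Orthogonalization at each $\tau$ shows that
\begin{equation*}
H_2(O\cap W^m) = |\Delta_F|^{n/2}\,N(\mathfrak a)\prod_\tau\nu_\tau .
\end{equation*}
Let $\beta$ be a nonzero minor of order $n$ of the matrix $(\sigma x_i)$, where $\sigma$ runs over the $F$-embeddings of $k$ in a normal closure. The elements of $\beta\mathfrak a$ are algebraic integers. Moreover $|\sigma\beta| \le \nu_\tau$ for every complex embedding $\sigma$ of the normal closure that extends $\tau$. Taking norms, we get $N(\mathfrak a)\prod_\tau\nu_\tau \ge 1$. Now (\ref{upper}) gives $\rd(F) \le T^{2m}$.
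\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define $A$ by $\epsilon\log A = 2(C_0 + 8)$, and let $C(\epsilon)$ be the bound provided by Lemma \ref{lem8} for $\epsilon/2$ and $A$. By hypothesis, every subgroup of $\Lambda$ of rank at least $\epsilon d/2$ has covolume greater than $A^d$. By (\ref{cov}), every subgroup has covolume at least $e^{-7d}$. So Theorem \ref{thm4} applies with
\begin{equation*}
p(q) = (q - \epsilon d/2)\log A - 7d .
\end{equation*}
For $j \ge \epsilon d$ it gives $\log\|\omega\|_1 \ge (C_0+8)d - 7d - C_0d = d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Amoroso and Dvornicich \cite{ADv} have shown that $h(\alpha) \ge (\log5)/12$ if $\alpha$ lies in an abelian field and is neither zero nor a root of unity. Hence $\|\lambda\|_2 \ge \sqrt d/4$ for all nonzero $\lambda$ in $\Lambda$. This covers $j = 1$, and by Theorem \ref{thm2} we may now assume that $d$ is large in terms of $\epsilon$ and $M$.

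Let $F$ be an abelian field of conductor $f$. For each prime, at least half of the characters of $F$ have conductor divisible by the full power of that prime in $f$. By the conductor-discriminant formula, $\rd(F)^2 \ge f \ge [F:\Q]$. So an abelian field of sufficiently large degree satisfies the hypothesis of Theorem \ref{thm3}. This proves the corollary when $j \ge \epsilon d$.

If $\omega$ is a sum of at most $M$ pure wedges, it belongs to $\ext^jE$ for a subgroup $E \subseteq \Lambda$ of rank at most $Mj$. By Minkowski's first theorem, a subgroup of $E$ of rank $q$ has covolume at least $(d/(16Mj))^{q/2}$. Theorem \ref{thm4}, applied to $E$, gives
\begin{equation*}
\|\omega\|_1 \ge \Big(\frac{d}{16Mj}\Big)^{j/2}e^{-C_0Mj}.
\end{equation*}
This is at least $2^j$ if $j \le \epsilon'd$, where $\epsilon' > 0$ depends only on $M$. For $j > \epsilon'd$ we use the case already proved.
\end{proof}

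\end{document}
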